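\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\sK}{{\mathcal K}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\BP}{{\mathbb P}}
\newcommand{\fa}{{\mathfrak a}}
\newcommand{\fb}{{\mathfrak b}}
\newcommand{\fh}{{\mathfrak h}}
\newcommand{\fn}{{\mathfrak n}}
\newcommand{\fu}{{\mathfrak u}}
\newcommand{\ep}{\varepsilon}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ver}{Ver}
\DeclareMathOperator{\Pic}{Pic}

\title[Uniqueness of equivariant compactifications]{Uniqueness of equivariant compactifications of $\C^n$ by singular varieties and by manifolds of any Picard number}
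\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X$ be a locally factorial projective variety of Picard number 1 that compactifies the vector group $\C^n$, $n\geq 2$, equivariantly. When the singular locus of $X$ has dimension at most 2, we show that the action is unique up to isomorphism if and only if $X$ is not a cone. The bound 2 is optimal. We also prove uniqueness on projective manifolds of any Picard number whose varieties of minimal rational tangents span the tangent space, provided none of them is a linear space of positive dimension, together with a sharp version for singular varieties. Each of the two results contains the uniqueness theorem of Fu and Hwang.
\end{abstract}

\maketitle

\section{Introduction}

All varieties are complex, and the word `general' refers to the Zariski topology. The empty set has dimension $-1$.

\begin{definition}
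Let $X$ be an irreducible projective variety of dimension $n$ and let $G=\C^n$ be the vector group. Following \cite{FH}, we call an algebraic action of $G$ on $X$ with a dense orbit an {\em EC-structure}. Two EC-structures on $X$ are {\em isomorphic} if one is carried to the other by an automorphism of $X$ together with a linear automorphism of $G$.
\end{definition}

Hassett and Tschinkel \cite{HT} found that $\BP^n$ has non-isomorphic EC-structures for every $n\geq 2$. Fu and Hwang \cite{FH} proved that any other Fano manifold of Picard number 1 has at most one, provided its variety of minimal rational tangents (VMRT) at a general point is smooth. Their proof rests on a Cartan--Fubini type extension theorem, which needs $X$ to be smooth and of Picard number 1. Analogous questions for other unipotent groups are treated in \cite{Che,Choi,DL}. For singular varieties and for higher Picard number, the problem has been studied in special classes, such as normal surfaces of Picard number 1 \cite{Mo}, flag varieties \cite{De} and toric varieties \cite{Dz}. For hypersurfaces, Arzhantsev--Zaitseva \cite[Theorem 2.32]{AZ} and Beldiev \cite{Be} showed that an EC-structure induced from the ambient space is unique among such structures exactly when the hypersurface is not a cone.

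We prove two general uniqueness theorems. Suppose first that $X$ is locally factorial of Picard number 1 and has an EC-structure. Then $\Pic(X)$ is generated by an ample divisor $D$. We call $X$ a {\em cone} if $\bigoplus_k H^0(X,kD)$ is a polynomial ring $R'[T]$ over a graded subring $R'$, with $T$ of degree 1. The only smooth cone is $\BP^n$.

\begin{theorem}\label{t.main}
Let $X$ be a locally factorial projective variety of dimension $n\geq2$ and Picard number 1 which has an EC-structure. Assume that $\dim\Sing X\leq 2$. Then all EC-structures on $X$ are isomorphic if and only if $X$ is not a cone.
\end{theorem}

The hypersurface case suggests that no bound on $\dim \Sing X$ should be needed. This is false. For every $d\geq3$, Example \ref{e.jet} gives a locally factorial intersection of two quadrics, of Picard number 1 and with $\dim\Sing X=d$, which is not a cone and has non-isomorphic EC-structures.

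The second theorem puts no condition on the Picard number or on the canonical class. The definition of VMRT is recalled in Section \ref{s.vmrt}. Here linear subspaces count as cones.

\begin{theorem}\label{t.vmrt}
Let $X$ be an irreducible projective variety with families $\sK_1,\dots,\sK_r$ of minimal rational curves whose VMRTs at a general point $x$ together span $\BP T_x(X)$. Assume one of the following.
\begin{itemize}
\item[(a)] $X$ is smooth, and none of these VMRTs is a linear subspace of positive dimension.
\item[(b)] $\dim\Sing X\leq1$, and none of these VMRTs is a cone of positive dimension.
\end{itemize}
Then all EC-structures on $X$ are isomorphic.
\end{theorem}

The bound in (b) is optimal by Example \ref{e.perazzo}. The spanning condition cannot be dropped, because the two EC-structures on $\BP^2$ lift to non-isomorphic ones on the blow-up at a common fixed point.

By \cite{CMS}, a projective manifold whose VMRT at a general point is all of $\BP T_x(X)$ is projective space. So the case $r=1$ of (a) gives the following.

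\begin{corollary}
Let $X\not\cong\BP^n$ be a projective manifold with a family of minimal rational curves whose VMRT at a general point is linearly nondegenerate. Then all EC-structures on $X$ are isomorphic.
\end{corollary}

The proofs use no extension theorem. Non-uniqueness produces a commutative multiplication $\mu$ on $G$ whose triple products vanish. If $\alpha$ and $\beta$ are tangent to minimal rational curves, then both curves degenerate to the line in the direction $\mu(\alpha,\beta)$. We show that this line must meet $\Sing X$ unless the VMRT is linear, and then count dimensions. Nilpotent multiplications were used to describe EC-structures on homogeneous spaces in \cite{HT} and \cite{De}. Our $\mu$ is a prolongation of infinitesimal automorphisms of the VMRT, of the kind that Hwang and Mok \cite{HM} studied for smooth varieties.

Example \ref{e.perazzo} also shows that Theorem \ref{t.main} fails for $\Q$-factorial varieties. We do not obtain a complete criterion for them, nor for manifolds whose minimal rational tangents do not span.

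\section{Multiplications attached to EC-structures}

Fix an EC-structure on a projective variety $X$. Choosing a base point, we identify the open orbit with $G$. Different base points differ by an automorphism of $X$ commuting with $G$, so the choice does not matter. A subset of $G$ is {\em conic} if it is stable under scalar multiplication.

\begin{definition}
Let $\mu:G\times G\to G$ be a nonzero symmetric bilinear map and put $L_v=\mu(v,\cdot)$. We call $\mu$ an {\em admissible multiplication} if $L_vL_w=0$ for all $v,w$, and the linear action $v\mapsto 1+L_v$ on $G$ extends to an algebraic action on $X$.
\end{definition}

By symmetry, we then have $L_u=0$ for every product $u=\mu(x,y)$.

\begin{proposition}\label{p.mu}
If $X$ has an EC-structure that is not isomorphic to the given one, then an admissible multiplication exists.
\end{proposition}

\begin{proof}
The two actions define unipotent subgroups of the largest connected linear subgroup of ${\rm Aut}^0(X)$. After conjugating the second one, we may assume that both lie in one maximal unipotent subgroup, with Lie algebra $\fu$. Their Lie algebras $\fa,\fb\subset\fu$ are distinct, since otherwise the actions would differ by an automorphism of $G$.

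Choose the base point in both open orbits, and view $\fu$ as an algebra of polynomial vector fields on $G$, with $\fa$ the constant fields. The normalizer $\fn$ of $\fa$ in $\fu$ consists of the fields of degree at most 1. So $\fn=\fa\oplus\fh$ with $\fh\subset\mathfrak{gl}(G)$. The elements of $\fh$ are nilpotent endomorphisms, because $\fu$ is nilpotent. Let $\fh^{(1)}$ be the space of symmetric bilinear maps $\mu$ with all $L_v\in\fh$.

We claim that $\fh^{(1)}\neq0$. If $\fn=\fu$, then $\fb=\{v+L_v : v\in G\}$ for a nonzero linear map $L:G\to\fh$, and the commutativity of $\fb$ gives $L_vw=L_wv$. If $\fn\neq\fu$, then by nilpotency some $\eta\in\fu\setminus\fn$ normalizes $\fn$. All partial derivatives of $\eta$ lie in $\fn$. So $\eta$ has degree exactly 2, and its second derivative is a nonzero element of $\fh^{(1)}$.

The algebra $\fh$ acts on $\fh^{(1)}$ by nilpotent operators. By Engel's theorem it annihilates some nonzero $\mu\in\fh^{(1)}$. Write $xy=\mu(x,y)$. Each $L_x$ is then a derivation of this product, so
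$$x(yz)=y(xz)+z(xy).$$
Adding the identity with $x$ and $y$ exchanged gives $z(xy)=0$. Finally, $1+L_v=\exp L_v$ with $L_v\in\fu$, so the linear action extends to $X$.
\end{proof}

For an irreducible closed conic subvariety $Z\subset G$, let $\Ver(Z)$ be the vector space of all $w$ with $Z+\C w=Z$. Equivalently, $w\in T_\alpha Z$ for general $\alpha\in Z$. The variety $\BP Z$ is a cone exactly when $\Ver(Z)\neq0$.

\begin{lemma}\label{l.key}
Let $\mu$ be admissible, and let $Z\subset G$ be an irreducible closed conic subvariety stable under all $1+L_v$. Suppose that for general $(\alpha,\beta)\in Z\times Z$, with $u=\mu(\alpha,\beta)$, there are a pointed complex manifold $(M,b)$, a holomorphic map $\pi:M\to Z$, and holomorphic germs $c_\alpha,c_\beta:(\C,0)\to(M,b)$ such that
$$\pi(c_\alpha(\ep))=u+\ep\alpha,\qquad \pi(c_\beta(\ep))=u+\ep\beta .$$
Then $Z$ is a linear subspace.
\end{lemma}

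\begin{proof}
The vector space $P=d\pi(T_bM)\subset G$ contains $\alpha$ and $\beta$. Each of its elements is a limit of vectors $(z-u)/\ep$ with $z\in Z$. Hence
\begin{equation}\label{e.P}
P\subset\overline{Z+\C u}.
\end{equation}
For $\ep\neq0$, the point $u+\ep\alpha=\ep(1+\ep^{-1}L_\beta)\alpha$ is a smooth point of $Z$, with tangent space $(1+\ep^{-1}L_\beta)T_\alpha Z$. Take a local vector field on $M$ whose value at $b$ maps to $\beta$, and let $p(\ep)$ be the image of its value at $c_\alpha(\ep)$. Since $L_\beta^2=0$, we get $(\ep-L_\beta)p(\ep)\in T_\alpha Z$. In the limit, $\mu(\beta,\beta)\in T_\alpha Z$.

As the pair is general, $\mu(z,z)\in\Ver(Z)$ for all $z\in Z$. Because $L_u=0$, it follows from \eqref{e.P} that $\mu(p,p)\in\Ver(Z)$ for all $p\in P$. Taking $p=\alpha,\beta,\alpha+\beta$, we find $u\in\Ver(Z)$. Now \eqref{e.P} gives $\alpha+\beta\in Z$. Thus $Z$ is closed under addition.
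\end{proof}

A nonconstant polynomial map $\gamma:\C\to G$ extends to $\bar\gamma:\BP^1\to X$, with {\em endpoint} $e(\gamma)=\bar\gamma(\infty)$. For the line $\gamma(\tau)=\tau u$ we write $\ell_u$ and $e(u)$. Let $H$ be a very ample divisor. As $\Pic(G)=0$, the sections of $H$ restrict to polynomials $f$ on $G$ without common zero, and
\begin{equation}\label{e.deg}
H\cdot\bar\gamma=\max_f\ \deg_\tau f(\gamma(\tau)).
\end{equation}
If this number is $d$, the coefficients of $\tau^d$ are homogeneous coordinates of $e(\gamma)$.

\begin{lemma}\label{l.end}
Let $\Sigma\subset G$ be a closed conic subvariety such that the lines $\ell_u$, $u\in\Sigma\setminus0$, all have the same $H$-degree $d$. Then $e:\BP\Sigma\to X$ is a finite morphism.
\end{lemma}

\begin{proof}
It is given by the homogeneous parts of degree $d>0$ of the polynomials $f$, and these have no common zero on $\BP\Sigma$.
\end{proof}

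To distinguish EC-structures we use the following invariant. Suppose that $X$ is normal and that $D=X\setminus G$ is irreducible. Write $\deg_Df$ for the pole order along $D$ of a polynomial $f$. We call the EC-structure {\em straight} if $\deg_D\lambda=1$ for every nonzero linear function $\lambda$ on $G$. This property is preserved by isomorphisms.

\begin{lemma}\label{l.twist}
Suppose that the EC-structure is straight, that $\mu$ is admissible, and that $\deg_D\lambda(\mu(x,x))=2$ for some linear function $\lambda$. Then $X$ also has an EC-structure that is not straight.
\end{lemma}

\begin{proof}
Conjugate the translations by the automorphism $x\mapsto x+\frac12\mu(x,x)$ of the variety $G$. The result is the action
$$(v,x)\longmapsto (1+L_v)x+v+\tfrac12\mu(v,v),$$
which extends to $X$. One of its linear functions is $\lambda(x)-\frac12\lambda(\mu(x,x))$, and this has a double pole along $D$.
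\end{proof}

\section{Proof of Theorem \ref{t.main}}

In this section $X$ is locally factorial, of Picard number 1 and dimension $n\geq1$, with a fixed EC-structure. The complement of the affine space $G$ is a divisor whose components freely generate ${\rm Cl}(X)=\Pic(X)$. So $D=X\setminus G$ is irreducible and is the ample generator. Put
$$R_k=H^0(X,kD)=\{f\in\C[G]:\deg_Df\leq k\},\qquad R=\bigoplus_kR_k,$$
and let $t\in R_1$ be the section defining $D$. Fix $N$ with $H=ND$ very ample. Every curve in $X$ has $H$-degree at least $N$.

\begin{lemma}\label{l.cone}
For $w\in G\setminus0$ the following are equivalent:
\begin{itemize}
\item[(i)] the subgroup $\C w$ fixes $D$ pointwise;
\item[(ii)] $\partial_wR_k\subset R_{k-1}$ for all $k$;
\item[(iii)] $D\cdot\ell_w=1$ and $e(w)$ is fixed by $G$.
\end{itemize}
Such a vector exists if and only if $X$ is a cone. In that case $R=R'[T]$, where $R'$ is the subring of $\C w$-invariants and $\deg T=1$.
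\end{lemma}

\begin{proof}
Embed $X$ in $\BP(R_N^*)$. Assume (i). A unipotent group fixing a point of projective space fixes the vectors above it. So for $f\in R_N$ the section $\partial_wf$ vanishes on $D$, that is, $\partial_wR_N\subset R_{N-1}$. The same holds with $kN$ in place of $N$. Applying this to $f^N$, where $\deg_Df=k$, gives (ii).

If (ii) holds, then $\partial_w^NR_N$ consists of constants, and (iii) follows from \eqref{e.deg}.

Assume (iii). All translates of $\ell_w$ have $H$-degree $N$, so $\partial_w^{N+1}R_N=0$. The endpoint of $x+\tau w$ has coordinates $(\partial_w^Nf(x))_f$. This vector is polynomial in $x$, is nowhere zero, and has constant direction. So it is constant, and the sections $\partial_w^Nf$ of $ND$ vanish on $D$. The $\C w$-orbit of a point of $D$ is therefore parametrized by polynomials of degree less than $N$. It must be a point, which gives (i).

Under these conditions, choose $\sigma\in R_N$ with $\partial_w^N\sigma=1$ and put $T=\partial_w^{N-1}\sigma\in R_1$. By (ii), $\partial_w$ defines a locally nilpotent derivation of $R$ of degree $-1$ that sends $T$ to 1. Its kernel is $R'$, so $R=R'[T]$.

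Conversely, if $X$ is a cone, then $t\,\partial/\partial T$ induces a nonzero vector field vanishing on $D$. Such vector fields form a finite-dimensional representation of the unipotent group $G$. It contains a nonzero invariant field, which is a constant field $w$ satisfying (i).
\end{proof}

\begin{lemma}\label{l.smooth}
Assume that $X$ is not a cone. Let $\Sigma\neq0$ be an irreducible closed conic subvariety of $G$ with $D\cdot\ell_u=1$ for all $u\in\Sigma\setminus0$. If $\dim\Sigma>\dim\Sing X$, then $e(u)$ is a smooth point of $X$ for general $u\in\Sigma$.
\end{lemma}

\begin{proof}
Otherwise $e(\BP\Sigma)$ is an irreducible component of $\Sing X$, by Lemma \ref{l.end}. It is then $G$-stable and contains a fixed point by Borel's theorem. This contradicts Lemma \ref{l.cone}.
\end{proof}

Next we construct a family of curves of degree 1. We write $\pi(\gamma)=\gamma'(0)$.

\begin{proposition}\label{p.K}
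There is an irreducible closed subvariety $K$ of a finite-dimensional space of polynomial maps $\gamma:\C\to G$ with $\gamma(0)=0$, having the following properties.
\begin{itemize}
\item[(1)] $D\cdot\bar\gamma=1$ for all $\gamma\in K\setminus0$. The open subset $K^\circ\subset K\setminus 0$ on which $e(\gamma)\notin\Sing X$ is nonempty and smooth. For $\gamma\in K^\circ$, the space $T_\gamma K$ consists of the polynomial maps $\xi$ with $\xi(0)=0$ that extend to sections of $\bar\gamma^*T(X)$ tangent to $D$ at $\infty$.
\item[(2)] $K$ is stable under $\gamma(\tau)\mapsto\gamma(a\tau+b)-\gamma(b)$, and under $1+L_v$ for any admissible multiplication.
\item[(3)] The map $G\times K^\circ\to D$, $(x,\gamma)\mapsto e(x+\gamma)$, is dominant.
\item[(4)] If $\gamma\in K^\circ$ and $\xi=\xi_1\tau+\dots+\xi_j\tau^j\in T_\gamma K$, then $\xi_j\tau\in T_\gamma K$.
\item[(5)] The irreducible conic variety $Z=\overline{\pi(K)}$ spans $G$.
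\end{itemize}
\end{proposition}

\begin{proof}
Let $C$ consist of the zero map and all $\gamma$ with $\gamma(0)=0$ and $D\cdot\bar\gamma=1$. Their degrees in $\tau$ are bounded by the pole orders along $D$ of the coordinate functions, and $C$ is closed by \eqref{e.deg}. Let $C^\circ\subset C\setminus0$ be the open subset where the endpoint is smooth.

To see that $C^\circ\neq\emptyset$, take a holomorphic disc $a(z)$ meeting $D$ transversally at a general point, at $z=0$. Its Laurent expansion in $G$ is $a(z)=\gamma(1/z)+b(z)$, with $\gamma$ polynomial, $\gamma(0)=0$ and $b$ holomorphic. Since $G$ preserves $D$ and $\Sing X$, acting on $a(z)$ by $-b(z)$ gives another disc in the smooth locus that is transversal to $D$. Hence $\gamma\in C^\circ$.

Consider the scheme of morphisms $h:\BP^1\to X\setminus\Sing X$ with $D\cdot h=1$, $h(0)=0$ and $h(\infty)\in D$. Each such $h$ is transversal to $D$ at a smooth point of $D$. The bundle $h^*T(X)$ is generically generated by the vector fields of $G$, so it is globally generated. Thus $\Hom(\BP^1,X;0\mapsto0)$ is smooth at $h$, and its tangent space consists of the sections vanishing at 0 (\cite[II.1]{Ko}). Evaluation at $\infty$ is transversal to $D$, as one sees by reparametrizing $h$. So our scheme is smooth. Restriction to $\C$ and $\gamma\mapsto\bar\gamma$ are mutually inverse morphisms between it and $C^\circ$.

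Let $K$ be an irreducible component of $C$ meeting $C^\circ$. We have proved (1). Property (2) holds because connected groups acting on $C$ preserve its components. The tangent space of $G\times K^\circ$ consists of all sections tangent to $D$ at $\infty$, so (3) follows from global generation.

If $\xi\in T_\gamma K$, then $\xi/\tau-\xi_1\in T_\gamma K$ by (1), because constant fields are tangent to $D$. Iterating gives (4).

If a nonzero linear function $\lambda$ vanishes on $Z$, then $\lambda(\gamma'(b))=0$ for all $\gamma\in K$ and $b\in\C$, by (2). So $\lambda$ is constant along every curve $x+\gamma$. As $\lambda$ has a pole along $D$, this contradicts (3), and (5) follows.
\end{proof}

Let $m$ be the maximal degree in $\tau$ of an element of $K$. Let $s(\gamma)$ be the coefficient of $\tau^m$ in $\gamma$, and put $S=\overline{s(K)}$. Write $(\rho_\ep\gamma)(\tau)=\gamma(\ep\tau)$.

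\begin{lemma}\label{l.top}
Let $\gamma\in K$ be general, with $\alpha=\pi(\gamma)$ and $s=s(\gamma)$.
\begin{itemize}
\item[(1)] If $m\geq2$ and $\ep\neq0$, then for all $\delta\in\C$ the map $\kappa(\ep,\delta)=\rho_\ep\gamma+\delta\tau s$ is a smooth point of $K$, with tangent space $\rho_\ep T_\gamma K$.
\item[(2)] We have $\tau S\subset K$, and the Zariski tangent space of $K$ at $\tau s$ contains $\tau\,T_\alpha Z$.
\item[(3)] If $X$ is not a cone, then $Z$ is not linear and $\dim S\geq2$.
\end{itemize}
\end{lemma}

\begin{proof}
(1) On maps of degree at most $m$, consider the linear operator $\Theta\xi=\xi_m\tau$. It satisfies $\Theta^2=0$, and it preserves $T_\gamma K$ for every $\gamma\in K^\circ$ by Proposition \ref{p.K}(4). Since $\tau\gamma'\in T_\gamma K$, we have $\Theta\gamma=\frac1m\Theta(\tau\gamma')\in T_\gamma K$. So the linear vector field $\Theta$ is tangent to $K$. Its flow $1+c\Theta$ preserves both $K$ and the subspace $T_\gamma K$. The claim follows from $\kappa(\ep,\delta)=\rho_\ep(1+\delta\ep^{-1}\Theta)\gamma$.

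(2) If $m=1$, then $K=\tau Z$ and the claim is clear. If $m\geq2$, let $\ep\to0$ in (1). Then $\kappa(\ep,1)\to\tau s$, and $\ep^{-1}\rho_\ep\xi\to\tau\pi(\xi)$ for $\xi\in T_\gamma K$. As $\gamma$ is general, $\pi(T_\gamma K)=T_\alpha Z$.

(3) For $f\in R_N$, the condition $\deg_\tau f(\gamma(\tau))\leq N$ holds on $K$. Differentiate it at $\tau s$ in the direction $\tau v$, where $v\in T_\alpha Z$. This gives $\deg_\tau(\partial_vf)(\tau s)\leq N-1$. So all the sections $\partial_vf$ of $ND$ vanish at $e(s)$, and the subgroup $T_\alpha Z\subset G$ fixes $e(s)$.

If $Z$ is linear, then $T_\alpha Z=G$. If $\dim S=1$, then $e(s)$ does not depend on $\gamma$, and it is fixed by all general $\alpha\in Z$, which span $G$. In both cases $e(s)$ is $G$-fixed, and $X$ is a cone by Lemma \ref{l.cone}.
\end{proof}

\begin{proposition}\label{p.unique}
If $X$ is not a cone and $\dim\Sing X\leq2$, then there is no admissible multiplication.
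\end{proposition}

\begin{proof}
Suppose that $\mu$ is admissible. Let $\Sigma$ be the closure of $\{\mu(\alpha,\beta):\alpha,\beta\in Z\}$. It is irreducible and conic, and it is nonzero because $Z$ spans $G$. For $\gamma\in K$ with $\pi(\gamma)=\alpha$, and for $\beta\in Z$, put
$$c_\alpha(\ep)=(1+\ep^{-1}L_\beta)\rho_\ep\gamma .$$
This is polynomial in $\ep$ and lies in $K$. With $u=\mu(\alpha,\beta)$, it satisfies $c_\alpha(0)=\tau u$ and $\pi(c_\alpha(\ep))=u+\ep\alpha$. In particular, $\tau\Sigma\subset K$. For a general pair, exchanging $\alpha$ and $\beta$ gives a second curve $c_\beta$ through the same point $\tau u$.

Assume first that $\dim\Sigma\geq3$. By Lemma \ref{l.smooth}, $\tau u\in K^\circ$ for general $(\alpha,\beta)$. Lemma \ref{l.key} with $M=K^\circ$ shows that $Z$ is linear, contrary to Lemma \ref{l.top}(3).

Now assume that $\dim\Sigma\leq2$, and let $W$ be the span of $\Sigma$. Let $\gamma=\sum\gamma_i\tau^i\in K^\circ$ be general, so that $L_{\gamma_1}\neq0$. Let $j$ be maximal with $L_{\gamma_j}\neq0$, and put $a=\gamma_j$. For $\beta\in Z$ and $b\in\C$ we have $\mu(\beta,\gamma'(b))\in\Sigma$. Dividing by $jb^{j-1}$ and letting $b\to\infty$ gives $L_a\beta\in\Sigma$. So $\overline{L_a(Z)}$ is a nonzero irreducible conic subvariety of $\Sigma$, and it spans $L_a(G)$. It is either a line or all of $\Sigma$.

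If it is a line $\C w$, the vector field $L_a$ equals $\lambda\partial_w$ for a nonzero linear function $\lambda$. This field is regular on $X$, while $\lambda$ has a pole along $D$. So $\partial_w$ vanishes on $D$, contrary to Lemma \ref{l.cone}.

Therefore $L_a(G)=W$. For $v\in G$, the tangent vector $L_v\gamma\in T_\gamma K$ has degree at most $j$, and its coefficient of $\tau^j$ is $L_av$. By Proposition \ref{p.K}(4), $\tau W\subset T_\gamma K$. Thus for $w\in W$ the section $\tau w$ of $\bar\gamma^*T(X)$ is regular at $\infty$, so $\partial_w$ vanishes at $e(\gamma)$. It then vanishes on the $G$-orbit of $e(\gamma)$, and hence on $D$ by Proposition \ref{p.K}(3). This again contradicts Lemma \ref{l.cone}.
\end{proof}

To construct a second EC-structure on a cone, we need a linear function with a simple pole on its base. The next proposition provides it. Its last step is a local form of Zak's theorem on Gauss maps.

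\begin{proposition}\label{p.straight}
If $X$ is not a cone and $\dim\Sing X\leq1$, then the EC-structure is straight.
\end{proposition}

\begin{proof}
By Proposition \ref{p.K}(3), it suffices to show that $m=1$. Suppose that $m\geq2$, and let $\gamma,\alpha,s$ be as in Lemma \ref{l.top}.

We first check that $\pi$ is injective on $T_\gamma K$. By bend-and-break (\cite[II.5]{Ko}), a rational curve that moves with two points fixed degenerates to a reducible or non-reduced cycle. This is impossible in $D$-degree 1. So evaluation at $\tau=1$ is generically finite on $K$, and no nonzero $\xi\in T_\gamma K$ vanishes at 1. Let $E\subset\bar\gamma^*T(X)$ be the sheaf of sections tangent to $D$ at $\infty$. We have shown that $H^0(E(-2))=0$. Hence no nonzero $\xi\in T_\gamma K$ has $\xi'(0)=0$.

By Lemmas \ref{l.smooth} and \ref{l.top}, we have $\tau s\in K^\circ$. Lemma \ref{l.top}(1) and (2) now show that for every $(\ep,\delta)\neq(0,0)$, the variety $K$ is smooth at $\kappa(\ep,\delta)$, and that $\pi$ maps its tangent space there isomorphically onto the fixed space $P=T_\alpha Z$.

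Let $\lambda$ be a linear function vanishing on $P$. Each $\kappa(\ep,\delta)$ is a critical point of $\lambda\circ\pi|_K$. The Hessian there is a quadratic form $q(\ep,\delta)$ on $P$, holomorphic on $\C^2\setminus0$. Since $\pi\rho_a=a\pi$ and $\rho_a\kappa(\ep,\delta)=\kappa(a\ep,a\delta)$, we have
$$q(a\ep,a\delta)=a^{-1}q(\ep,\delta).$$
By Hartogs' theorem, $q=0$. At $(1,0)$ this says that the second fundamental form of $Z$ vanishes at the general point $\alpha$. So $Z$ is linear, contrary to Lemma \ref{l.top}(3).
\end{proof}

\begin{proof}[Proof of Theorem \ref{t.main}]
If $X$ is not a cone, uniqueness follows from Propositions \ref{p.mu} and \ref{p.unique}. For the converse, we show by induction on $n\geq2$ that a cone satisfying the hypotheses has both a straight and a non-straight EC-structure.

Write $R=R'[T]$ as in Lemma \ref{l.cone}, and put $X'={\rm Proj}\,R'$. The group $G/\C w$ gives an EC-structure on $X'$, with irreducible boundary $t=0$. Since $D$ is Cartier, $\C^*$ acts freely on ${\rm Spec}\,R\setminus0$, and hence on ${\rm Spec}\,R'\setminus0$. So $X$ minus its vertex is a line bundle over $X'$. It follows that $X'$ is locally factorial of Picard number 1, with $\dim\Sing X'\leq1$, and that the normal ring $R'$ is the section ring of its ample generator.

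Now $X'$ has a straight EC-structure. This is clear if $X'=\BP^1$. Otherwise it follows from the induction hypothesis if $X'$ is a cone, and from Proposition \ref{p.straight} if not. Let $G'$ be its group and $t'\in R'_1$ the equation of its boundary. Let $G'$ act on $R'[T]$ fixing $T$, and let $c\in\C$ act by $T\mapsto T+ct'$. This is a straight EC-structure of $G'\times\C$ on $X$.

Take a nonzero linear function $\lambda$ on $G'$. Then $\lambda t'\in R'_1$, so the substitutions $T\mapsto T+c\lambda t'$ act on $X$. Hence $\mu(x,y)=\lambda(x)\lambda(y)\,(0,1)$ is admissible. Since $\lambda^2$ has a double pole along the boundary, Lemma \ref{l.twist} gives a non-straight EC-structure.
\end{proof}

\section{Proof of Theorem \ref{t.vmrt}}\label{s.vmrt}

A {\em family of minimal rational curves} on $X$ is an irreducible component $\sK$ of ${\rm RatCurves}^n(X)$ (see \cite[II.2]{Ko}) whose members through a general point $x$ form a nonempty projective family $\sK_x$. Its {\em VMRT} at $x$ is the closure in $\BP T_x(X)$ of the tangent directions of those members that are smooth at $x$.

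Fix an EC-structure. The connected group $G$ preserves $\sK$, so $0\in G$ is a general point. The open subset $\{h(0)\in G\}$ of $\Hom(\BP^1,X)$ is isomorphic to $G\times\Hom(\BP^1,X;0\mapsto0)$. So the parametrizations $h$ of members of $\sK$ with $h(0)=0$ form a single irreducible component $M$ of the locus of maps in $\Hom(\BP^1,X;0\mapsto0)$ that are birational onto their images. Put $\pi(h)=h'(0)$. The affine cone over the VMRT is $Z=\overline{\pi(M)}$. In particular it is irreducible, as was observed in \cite{FH} for Fano manifolds.

\begin{proof}[Proof of Theorem \ref{t.vmrt}]
Suppose that $X$ has non-isomorphic EC-structures. Fix one, and take an admissible $\mu$ by Proposition \ref{p.mu}. Let $M_i$ and $Z_i$ be attached to $\sK_i$ as above. They are stable under all $1+L_v$. As the $Z_i$ span $G$, there are indices $i,j$, possibly equal, such that
$$\Sigma=\overline{\{\mu(\alpha,\beta):\alpha\in Z_i,\ \beta\in Z_j\}}\neq0 .$$

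Take a general pair $(\alpha,\beta)$ and put $u=\mu(\alpha,\beta)$. Choose $h\in M_i$ with $h'(0)=\alpha$, and for $\ep\neq0$ set
$$h_\ep(\tau)=(1+\ep^{-1}L_\beta)\,h(\ep\tau).$$
Then $h_\ep\in M_i$ and $\pi(h_\ep)=u+\ep\alpha$. The formula is holomorphic in $(\ep,\tau)$ for small $|\ep\tau|$, and its value at $\ep=0$ is $\tau u$. Since $(\sK_i)_0$ is projective, any limit of the cycles $h_\ep(\BP^1)$ is a member of $\sK_i$, hence irreducible and reduced. It contains $\C u$, so it is $\ell_u$. By symmetry, $\ell_u$ also belongs to $\sK_j$. The same limit argument extends this to every $u\in\Sigma\setminus0$. Thus $\Sigma\subset Z_i\cap Z_j$, and $e:\BP\Sigma\to X$ is finite by Lemma \ref{l.end}. As $L_u=0$ and $L_\alpha,L_\beta\neq0$, both $\BP Z_i$ and $\BP Z_j$ have positive dimension.

Moreover, with $h_0=\ell_u$, the curve $\ep\mapsto h_\ep$ in $M_i$ is holomorphic at 0. To see this, embed $X$ in projective space and use affine coordinates near the base point. All the $h_\ep$, including $h_0$, have the same degree $d$. Their homogeneous coordinates $P_k(\tau)$, of degree at most $d$ and with $P_0(0)=1$, are the unique solution of the linear system
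$$P_k\equiv P_0\cdot (h_\ep)_k\pmod{\tau^{2d+1}}.$$
Its coefficients are holomorphic in $\ep$, so the solution is too.

Suppose that $e(u)$ is a smooth point for general $u\in\Sigma$. Then $\ell_u^*T(X)$ is globally generated, and $\Hom(\BP^1,X;0\mapsto0)$ is smooth at $\ell_u$. Hence $M_i=M_j$. Lemma \ref{l.key} applies to the curve $h_\ep$ and its counterpart for $\beta$, and shows that $Z_i$ is linear. This contradicts both (a) and (b).

Otherwise $e(\BP\Sigma)\subset\Sing X$. Then we are in case (b), and $\dim\BP\Sigma\leq1$. The dominant rational map $Z_i\times Z_j\dashrightarrow\BP\Sigma$ has a point or a curve as its target. So, after exchanging $i$ and $j$ if necessary, it is dominant on $\{\alpha\}\times Z_j$ for general $\alpha$. Then
$$\Sigma\subset L_\alpha(G)=\{L_v\alpha: v\in G\}\subset T_\alpha Z_i .$$
Thus $\Sigma\subset\Ver(Z_i)$, and $\BP Z_i$ is a cone of positive dimension. This contradicts (b).
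\end{proof}

\section{Examples}

We begin with singular varieties to which the uniqueness part of Theorem \ref{t.main} applies.

\begin{example}\label{e.ci}
Let $c=2$ or $3$, and let quadrics $q_1,\dots,q_c$ define a smooth complete intersection of positive dimension in $\BP^{n-1}$. Let $X\subset\BP^{n+c}$ be given by $tz_i=q_i(x)$ for $1\leq i\leq c$. Its singular locus is the linear space $\{t=x=0\}\cong\BP^{c-1}$, so this complete intersection is normal. Translations of the chart $\{t\neq0\}\cong\C^n$ extend linearly to $X$. The hyperplane section $t=0$ is reduced and irreducible, so it generates ${\rm Cl}(X)$. Hence $X$ is locally factorial of Picard number 1. The section ring $R$ is the homogeneous coordinate ring, and the quadrics $tz_i-q_i$ have no common singular point. So $X$ is not a cone, and its EC-structure is unique.
\end{example}

The next two examples show that our hypotheses on the singularities are optimal.

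\begin{example}\label{e.jet}
Let $d\geq3$, and let $\langle\,,\rangle$ be a nondegenerate symmetric form on $\C^d$. Define $X\subset\BP^{2d+2}$, of dimension $2d$, by
$$tz_0=\langle x,x\rangle,\qquad tz_1=\langle x,y\rangle\qquad(x,y\in\C^d).$$
The Jacobian criterion gives
$$\Sing X=\{t=x=z_0=0\}\cup\{t=x=y=0\}\cong\BP^d\cup\BP^1 .$$
The hyperplane section $D=\{t=0\}$ is a complete intersection. It is smooth and irreducible where $x\neq0$, and the locus $x=0$ has smaller dimension. So $D$ is reduced and irreducible. As in Example \ref{e.ci}, $X$ is locally factorial of Picard number 1, it is not a cone, and the translations in $(x,y)$ give a straight EC-structure.

Fix $a\in\C^d\setminus0$ and put
$$\mu\big((v,v'),(x,y)\big)=\big(0,\ \langle a,v\rangle x+\langle a,x\rangle v-\langle v,x\rangle a\big).$$
The map $1+L_{(v,v')}$ fixes $\langle x,x\rangle$ and adds $\langle a,v\rangle\langle x,x\rangle$ to $\langle x,y\rangle$. It extends to $X$ by $z_1\mapsto z_1+\langle a,v\rangle z_0$, so $\mu$ is admissible. The square of $(x,y)$ has components $2\langle a,x\rangle x_k-\langle x,x\rangle a_k$. These have double poles along $D$, because $\langle x,x\rangle$ has only a simple pole. By Lemma \ref{l.twist}, $X$ has non-isomorphic EC-structures.
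\end{example}

\begin{example}\label{e.perazzo}
Let $f=y_1x_2^2-2y_2x_1x_2+y_3x_1^2$ be the Perazzo cubic. Let $X$ be the fivefold $tz=f(x,y)$ in $\BP(1,1,1,1,1,1,2)$, where $z$ has weight 2. It is normal, and its singular locus consists of the plane $\{t=z=x=0\}$ and the point $[0:\dots:0:1]$. The translations of $G=\{t\neq0\}\cong\C^5$ give a straight EC-structure, with irreducible boundary $D=\{t=f=0\}$. So $X$ is $\Q$-factorial of Picard number 1. Put
$$\mu\big((v,v'),(x,y)\big)=\big(0,\ (2v_1x_1,\ v_1x_2+v_2x_1,\ 2v_2x_2)\big).$$
Each $1+L_{(v,v')}$ preserves $f$, so $\mu$ is admissible. Since $\deg_Dx_1^2=2$, Lemma \ref{l.twist} gives non-isomorphic EC-structures.

Linear functions have simple poles along $D$. So every curve meeting $G$ has $D$-degree at least 1, and equality forces it to be a line. A line with direction $\alpha$ has degree 1 if $f(\alpha)=0$, and degree $3/2$ otherwise. The lines of degree 1 therefore give a family of minimal rational curves with VMRT $\{f=0\}\subset\BP^4$. This cubic is nondegenerate. It is not a cone, since the partial derivatives of $f$ are linearly independent. So Theorem \ref{t.vmrt}(b) fails when $\dim\Sing X=2$.

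Finally, $D$ is not Cartier, so every ample Cartier divisor has degree at least 2 on curves meeting $G$. Hence $X$ is not a cone, and Theorem \ref{t.main} fails for $\Q$-factorial varieties.
\end{example}

\end{document}
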